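\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\rb}{\overline{\rho}}
\newcommand{\pb}{\overline{\pi}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Har}{\mathrm{DH}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}

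\title{The modified $\ell$-modular local Langlands correspondence\\ and diagonal harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Emerton and Helm attach to each $n$-dimensional mod $\ell$ Galois representation $\rb$ of a $p$-adic field $F$ a finite length representation $\pb(\rb)$ of $\GL_n(F)$. Helm computed it for $n=2$, found that it detects extension classes when the residue cardinality is $1$ mod $\ell$, and raised the question of what happens for $n>2$. We answer this for every $n$ and all $\ell$ above a bound depending only on $n$. For unipotent $\rb$, the representation $\pb(\rb)$ is controlled by the Hilbert scheme of $n$ points in the plane. If $\rb$ has irreducible socle or cosocle, it corresponds to a Garsia--Haiman module. If $\rb$ is trivial, it corresponds to the full space of diagonal harmonics and contains the trivial representation with Catalan multiplicity. We deduce that $\pb(\rb)$ determines the conjugacy class of every matrix $\rb(w)$, and that the correspondence is nevertheless not injective for any $n\ge 3$.
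\end{abstract}

\section{Introduction}
Let $F$ be a finite extension of $\QQ_p$ whose residue field has $q$ elements, let $\ell\neq p$ be a prime, and put $k=\overline{\mathbb{F}}_\ell$ and $G=\GL_n(F)$ with $n\ge 2$. The subject of this paper is the modified local Langlands correspondence $\rb\mapsto\pb(\rb)$ of Emerton and Helm, \cite{EH14}. It differs from the correspondence of Vign\'eras, \cite{Vig01}, in that its input is an actual Galois representation $\rb\colon\Gal_F\to\GL_n(k)$, and its output is in general reducible. Its interest comes from global problems. It provides the local factors away from $\ell$ of the mod $\ell$ cohomology of modular curves, \cite{Eme11}, it is related to Ihara's lemma for unitary groups, \cite{Sor16}, and it is the mod $\ell$ companion of the correspondence in families, \cite{EH14}, \cite{HM18}.

The definition of $\pb(\rb)$ involves all lifts of $\rb$ to characteristic $0$ at once, and it gives little information on the structure of this representation. An explicit description is known for $n=2$ and $\ell$ odd, see \cite[\S5.2]{EH14}, \cite{Hel13} and the survey \cite{Vig22}. The hardest case is the one where $q\equiv1\bmod\ell$ and $\rb$ is, up to a twist, \emph{unipotent}, \emph{i.e.} has trivial semisimplification. This is also the local situation to which one reduces by base change in \cite{Tay08}. Let $\St$ be the Steinberg representation.

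\begin{theorem}[{\cite{Hel13}}]
Let $n=2$, let $\ell$ be odd with $q\equiv 1\bmod\ell$, and let $\rb$ be unipotent. If $\rb$ is trivial, $\pb(\rb)$ is the universal extension of $\one\oplus\one$ by $\St$. Otherwise it is a non-split extension of $\one$ by $\St$, and this extension determines $\rb$.
\end{theorem}

In characteristic $0$ the local Langlands correspondence only sees the Frobenius-semisimplification. Helm calls the above phenomenon an ``extra sensitivity'' and proposes in \cite[\S1]{Hel13} to investigate it for $n>2$. As far as we know, not even the length of $\pb(\rb)$ has been determined for the trivial representation of dimension $3$.

We now describe our results. From here on $q\equiv1\bmod\ell$ and $\ell>2n$. A unipotent $\rb$ is then the same as a pair of commuting nilpotent matrices, \emph{i.e.} a module of length $n$ over $R=k[x,y]$ supported at the origin. We write $\Ann(\rb)\subseteq R$ for its annihilator.

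Let $A=R^{\otimes n}=k[x_1,y_1,\ldots,x_n,y_n]$, and let $A$ and the symmetric group $S_n$ act on the linear dual $A^*$ by transposition. The space of \emph{diagonal harmonics} $\Har_n\subseteq A^*$ consists of the functionals killed by all $S_n$-invariants without constant term. An ideal $I\subseteq R$ of colength $n$ defines, up to a scalar, a functional
\[\Delta_I\colon A\to(R/I)^{\otimes n}\to{\textstyle\bigwedge^n}(R/I)\cong k,\]
and we call $D_I=A\cdot\Delta_I$ its \emph{Garsia--Haiman module}. For monomial ideals these are the modules of \cite{GH93}. We denote by $Z_n$ the set of ideals of colength $n$ supported at the origin.

Let $U\subseteq G$ be the pro-$p$ Iwahori subgroup. In Section~\ref{S:lattices} we construct an $S_n$-stable submodule $\sH(\rb)\subseteq\Har_n$ and an isomorphism of Hecke modules
\[\pb(\rb)^U\cong\sH(\rb)\otimes\sgn.\]
The subspace $\sH(\rb)$ and the isomorphism class of $\pb(\rb)$ determine each other. Finally, consider the pairs $(M,\Ann(M))$, where $M$ is a pair of commuting matrices that makes $k^n$ a cyclic $R$-module. Let $\Gamma(\rb)$ be the set of ideals $I$ such that $(\rb,I)$ lies in the Zariski closure of the set of these pairs. Define $\Gamma_0(\rb)$ in the same way using only nilpotent $M$. Both are non-empty closed subsets of $Z_n$, and their definition does not involve $F$.

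\begin{theorem}\label{T:main}
There is a constant $\ell_0(n)$, depending only on $n$, with the following property. If $\ell>\ell_0(n)$, $q\equiv1\bmod\ell$ and $\rb$ is unipotent of dimension $n$, then
\[\sum_{I\in\Gamma_0(\rb)}D_I\ \subseteq\ \sH(\rb)\ \subseteq\sum_{I\in\Gamma(\rb)}D_I.\]
\end{theorem}

We keep these hypotheses for the next two theorems. The first one gives cases where the two bounds agree. The irreducible constituents of $C^\infty(B\backslash G,k)$, with $B$ the Borel subgroup, are indexed by the partitions $\lambda$ of $n$. We denote them by $\pi_\lambda$, so that $\pi_{(n)}=\one$ and $\pi_{(1^n)}=\St$.

\begin{theorem}\label{T:explicit}
Assume that $\rb=\rb_0\oplus\one^m$ with $m\ge0$, where $\rb_0$ has irreducible socle or irreducible cosocle. Then
\[\sH(\rb)=\sum_{I\in Z_n,\ I\subseteq\Ann(\rb)}D_I.\]
In particular, the following holds.
\begin{enumerate}
\item If $m=0$, then $\sH(\rb)=D_{\Ann(\rb)}$. This space has dimension $n!$, and $\pb(\rb)$ has the same semisimplification as $C^\infty(B\backslash G,k)$.
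\item If $\rb$ is trivial, then $\sH(\rb)=\Har_n$. This space has dimension $(n+1)^{n-1}$, and $\pb(\rb)$ is the essentially AIG envelope of $\St$. Its socle filtration has $\binom n2+1$ layers, and
\[[\pb(\rb):\pi_\lambda]=\frac{s_\lambda(1^{n+1})}{n+1},\qquad\text{in particular}\qquad[\pb(\rb):\one]=\frac1{n+1}\binom{2n}{n}.\]
\end{enumerate}
\end{theorem}

Here $s_\lambda(1^{n+1})$ is the value of the Schur polynomial at $n+1$ ones. For $n\le3$ the theorem covers every unipotent $\rb$. Our answer to Helm's question is the following.

\begin{theorem}\label{T:sensitive}
On unipotent representations of dimension $n$ the correspondence has these properties.
\begin{enumerate}
\item The representation $\pb(\rb)$ determines the conjugacy class of $\rb(w)$ for every $w\in\Gal_F$.
\item It is injective on representations with irreducible cosocle, and on representations with irreducible socle.
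\item It is not injective if $n\ge3$.
\end{enumerate}
\end{theorem}

For (1) we show that the homology of the Springer fibre of $\rb(w)$ appears as a space of fixed vectors in $\pb(\rb)^U$, see Proposition~\ref{P:springer}.

The proofs start from the fact that, under our congruence, the Hecke operators of the simple reflections define an action of $S_n$. The lower bound in Theorem~\ref{T:main} uses lifts on which inertia acts by distinct characters of order dividing $\ell$, as in \cite{Tay08}. It extends the lattice computation of \cite{Hel13}. The upper bound has to deal with lifts with monodromy, which are not given by commuting matrices. We prove divisibility relations in their Jacquet modules, and let $\ell$ tend to infinity to make the matrices commute. Throughout we rely on Haiman's theorems, \cite{Hai01}, \cite{Hai02}. The relation between these and commuting matrices is studied in \cite{Gin12}.

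We point out two limitations. Our proof gives no value for $\ell_0(n)$. Moreover, for the representations not covered by Theorem~\ref{T:explicit}, which exist for $n\ge4$, we do not know in general whether the two bounds of Theorem~\ref{T:main} agree. This is not needed for Theorem~\ref{T:sensitive}.

\section{The setup}
We fix a uniformizer $\varpi$ of $F$ and a root of unity $u\in F^\times$ of order $q-1$. We write $\nu$ for the normalized absolute value and choose $q^{1/2}\in\ZZ_\ell$ congruent to $1$. Parabolic induction and Jacquet functors are normalized.

\subsection{Partitions and Springer fibres}
Let $\mu$ be a partition of $n$ with transpose $\mu'$. Over a field $K$, let $C_\mu$ be the largest quotient of $K[x_1,\ldots,x_n]$ such that, in $C_\mu[t]$,
\begin{equation}\label{E:tanisaki}
\prod_{i\in\Sigma}(t-x_i)\quad\text{divides}\quad t^{\mu'_1+\ldots+\mu'_{|\Sigma|}}\qquad\text{for all }\Sigma\subseteq\{1,\ldots,n\}.
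\end{equation}
Divisibility by a monic polynomial means that the coefficients of the remainder vanish, so these are polynomial relations. The full set gives $\prod_i(t-x_i)=t^n$. Given this, $\prod_{i\in\Sigma}(t-x_i)$ divides $t^d$ if and only if $t^{n-d}$ divides $\prod_{i\notin\Sigma}(t-x_i)$. Hence \eqref{E:tanisaki} is equivalent to Tanisaki's relations.

\begin{fact}[{\cite{DP81}, \cite{Tan82}}]\label{T:tanisaki}
In characteristic $0$, $C_\mu$ is the cohomology ring of the Springer fibre of a nilpotent matrix of Jordan type $\mu$. It has dimension $n!/\prod_j\mu_j!$, and as a representation of $S_n$ it is induced from the trivial representation of the Young subgroup $S_\mu$.
\end{fact}

The second sentence remains true in all but finitely many characteristics, since $C_\mu$ is the base change of a finite $\ZZ$-algebra.

\subsection{Galois representations}\label{S:galois}
We normalize class field theory so that $\varpi$ corresponds to a geometric Frobenius element $\phi$, and we let $\sigma$ be an element of the inertia group corresponding to $u$. The maximal pro-$\ell$ quotient of $\Gal_F$ is topologically generated by $\phi$ and $\sigma$, and there $\phi^{-1}\sigma\phi=\sigma^q$. For a representation $\rho$ of this quotient we put
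\[X=\rho(\phi)-1,\qquad Y=\rho(\sigma)-1.\]
If $\rb$ is unipotent, its image is killed by $\ell$ because $n<\ell$. Hence $X$ and $Y$ commute, and $\rb$ is a representation of $F^\times/F^{\times\ell}\cong(\ZZ/\ell)^2$. We identify $\rb$ with the nilpotent pair $(X,Y)$ and with the corresponding $R$-module.

A \emph{lift} of $\rb$ is a continuous $\rho\colon\Gal_F\to\GL_n(\OO)$ reducing to $\rb$, where $\OO$ is the ring of integers of a finite extension $E\subseteq\overline{\QQ}_\ell$ of $\QQ_\ell$. We enlarge $E$ whenever convenient. The eigenvalues of $\rho(\sigma)$ are permuted by $z\mapsto z^q$ and are congruent to $1$, so they are roots of unity of $\ell$-power order. The orbits of $z\mapsto z^q$ on such roots have $\ell$-power size, so each eigenvalue satisfies $z^{q-1}=1$. Thus the semisimple part of $\rho(\sigma)$ commutes with $\rho(\phi)$.

It follows that $\rho$ can be triangularized over $E$, and that its Frobenius-semisimple Weil--Deligne representation has the form
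\begin{equation}\label{E:WD}
\bigoplus_{b=1}^r\chi_b\otimes\mathrm{Sp}(m_b)
\end{equation}
with tame characters $\chi_b$ congruent to $1$. The $b$-th summand has a basis $e_0,\ldots,e_{m_b-1}$ such that the Weil group acts on $e_j$ by $\chi_b\nu^j$ and the monodromy operator $N$ sends $e_j$ to $e_{j+1}$, with $e_{m_b}=0$.

\subsection{The Hecke algebra}\label{S:hecke}
Let $B$ be the upper triangular subgroup, $T$ the diagonal torus, and $s_i\in G$ the matrices of the simple transpositions. We use the Bernstein presentation of the Hecke algebra $\mathcal H$ of $(G,U)$ over a $\ZZ_\ell$-algebra, see \cite{Vig05}, in the following form. The algebra $\mathcal H$ is generated by the elements $\tau_i=[Us_iU]$, which satisfy the braid relations, and by the image of a homomorphism $\theta\colon T/(T\cap U)\to\mathcal H^\times$. For $\gamma\in F^\times$ let $\gamma_i\in T$ have $i$-th entry $\gamma$ and all other entries $1$, and put
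\[x_i=\theta(\varpi_i)-1,\qquad y_i=\theta(u_i)-1,\qquad c_i=\sum_{j=0}^{q-2}\theta(u_iu_{i+1}^{-1})^j.\]
The $S_n$-invariant polynomials in the $x_i,y_i$ are central. Modulo the two-sided ideal generated by $c_i$ we have
\begin{equation}\label{E:hecke}
\tau_i^2\equiv q,\qquad\tau_i\theta(t)\equiv\theta(s_its_i)\tau_i\quad(t\in T).
\end{equation}
If $V$ is admissible over $E$, then by Jacquet's lemma $V^U$, with $T$ acting through $\theta$, is the space of $T\cap U$-invariants of the Jacquet module $r_B(V)$.

Let $\mathcal U$ be the category of finite length $k$-representations of $G$ whose constituents occur in $C^\infty(B\backslash G,k)$.

\begin{fact}[{Vign\'eras, \cite[Appendix B]{CHT08}, see also \cite[\S2]{Dat14}}]\label{T:vigneras}
The irreducible objects $\pi_\lambda$ of $\mathcal U$ are indexed by the partitions of $n$. The space $\pi_\lambda^U$ is the irreducible $k[S_n]$-module attached to $\lambda$, with $\tau_i$ acting as $s_i$ and $\theta(T)$ acting trivially. The only generic one is $\pi_{(1^n)}=\St$.
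\end{fact}

So the exact functor $V\mapsto V^U$ kills no non-zero object of $\mathcal U$. It therefore identifies subrepresentations of $V$ with $\mathcal H$-submodules of $V^U$. Applying this to graphs of morphisms, we see that it is fully faithful on $\mathcal U$.

\subsection{The correspondence of Emerton and Helm}\label{S:EH}
A smooth representation is \emph{essentially AIG} if it is the sum of its finite length subrepresentations, its socle is absolutely irreducible and generic, and no other constituent is generic. Every such $k$-representation with socle $\St$ embeds in a maximal one, $\env(\St)$, whose constituents lie in $\mathcal U$, see \cite[3.2.7, 3.2.14]{EH14}.

To a lift $\rho$ as in \eqref{E:WD}, Breuil and Schneider attach the representation $\pi(\rho)$ parabolically induced from the twisted Steinberg representations corresponding to the summands, taken in a suitable order, see \cite[\S4.2]{EH14}. The $b$-th of these has Jacquet module
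\begin{equation}\label{E:segment}
\chi_b\nu^{m_b-1}\otimes\ldots\otimes\chi_b\nu\otimes\chi_b.
\end{equation}
We use the unitary normalization. It differs from the one in \cite{EH14} by a power of $\nu^{1/2}\circ\det$, which is trivial mod $\ell$.

\begin{fact}[{\cite[3.3.2, 5.1.5]{EH14}, see also \cite[\S1]{Hel13}}]\label{T:EH}
Let $\rb$ be unipotent. For every lift $\rho$ there is a $G$-stable lattice $L_\rho\subseteq\pi(\rho)$, unique up to homothety, such that $\overline L_\rho=L_\rho\otimes_\OO k$ is essentially AIG. The representation $\pb(\rb)$ has finite length, and it is the sum inside $\env(\St)$ of the $\overline L_\rho$ over all lifts $\rho$.
\end{fact}

\section{Commuting matrices and the Hilbert scheme}\label{S:hilb}
In this section we work over $\ZZ[1/N_0]$, where $N_0$ is a multiple of $(2n)!$ and of the exceptional characteristics of Theorem~\ref{T:tanisaki}. We will enlarge $N_0$ finitely many times in a way that depends only on $n$. In the remainder of the paper $\ell>N_0$. We write $R_\Lambda$ and $A_\Lambda$ for the polynomial rings $R$ and $A$ with coefficients in a ring $\Lambda$, and $f_i=f(x_i,y_i)\in A_\Lambda$ for $f\in R_\Lambda$.

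Let $\Hilb$ be the Hilbert scheme of $n$ points in $\mathbb A^2$. It is smooth with irreducible geometric fibres, \cite{Fog68}. For a point $I$ with values in a field $K$ we put $P_I=A_K/\Ann(\Delta_I)$, so that $D_I=P_I^*$. In characteristic $0$ we regard $\Har_n$ as a space of polynomials on which $A$ acts by differentiation.

\begin{fact}[{\cite{Hai01}, \cite{Hai02}}]\label{T:haiman}
Over $\CC$ the following holds.
\begin{enumerate}
\item For every $I\in\Hilb$, the algebra $P_I$ is the regular representation of $S_n$.
\item The space $\Har_n$ is generated from the Vandermonde determinant $\Delta(x)$ by the commuting operators $\partial_{x_i}$ and $E_j=\sum_iy_i\partial_{x_i}^j$, $1\le j\le n-1$.
\item The space $\Har_n$ has dimension $(n+1)^{n-1}$, and $\Har_n\otimes\sgn$ contains the irreducible representation attached to $\lambda$ with multiplicity $s_\lambda(1^{n+1})/(n+1)$.
\end{enumerate}
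\end{fact}

The algebra $P_I$ is the quotient of $(R/I)^{\otimes n}$ by the radical of the form $(a,b)\mapsto\Delta_I(ab)$. The locus where this form does not have rank $n!$ is constructible, so by (1) it is empty after enlarging $N_0$. Since $\Hilb$ is reduced, the $P_I$ are then the fibres of a bundle of algebras, the Procesi bundle. Thus every $I\in\Hilb(\Lambda)$ gives a quotient $P_I$ of $A_\Lambda$ that is locally free of rank $n!$ and compatible with base change. If $I$ is the ideal of $n$ distinct points, $P_I$ is the algebra of functions on their $n!$ orderings. As $n!$ is invertible, every fibre is a regular representation.

\begin{lemma}\label{L:span}
After enlarging $N_0$, we have $\Har_n=\sum_{I\in Z_n}D_I$ over $k$. Moreover, Theorem~\ref{T:haiman}(3) holds over $k$, and the top degree of $\Har_n$ is $\binom n2$.
\end{lemma}
\begin{proof}
Let $I\in Z_n$. An invariant acts on the line $\bigwedge^n(R/I)$ by a scalar, which is zero if the invariant has no constant term, since it is then nilpotent in $(R/I)^{\otimes n}$. Hence $D_I\subseteq\Har_n$.

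For $a\in\ZZ^{n-1}$ let $I_a=(x^n,\,y-\sum_ja_jx^j)$. Over $\QQ$ we have $\Delta_{I_a}=\exp(\sum_ja_jE_j)\Delta(x)$ up to a scalar. This is a polynomial in $a$, and its values span the same space as its coefficients. By Theorem~\ref{T:haiman}(2), finitely many $D_{I_a}$ span $\Har_n$ over $\QQ$, and the top degree is that of $\Delta(x)$. Dually, the ring of diagonal coinvariants, which is finite over $\ZZ[1/N_0]$, maps to a finite product of the $P_{I_a}$, and this map is injective over $\QQ$. After enlarging $N_0$ it is a split injection of free modules, and all claims follow.
\end{proof}

Let $\mathcal C$ be the scheme of pairs $M=(X,Y)$ of commuting $n\times n$ matrices. We call $M$ \emph{cyclic} if the corresponding module is. On the open set of cyclic pairs, $M\mapsto\Ann(M)$ is a morphism to $\Hilb$. Let $\Gamma\subseteq\mathcal C\times\Hilb$ be the closure of its graph, with the reduced structure. After enlarging $N_0$, the graph is dense in every fibre of $\Gamma$ over $\ZZ[1/N_0]$. Let $\Gamma_0\subseteq\Gamma_k$ be the closure of the part of the graph where $X$ and $Y$ are nilpotent. The fibres $\Gamma(M)$ and $\Gamma_0(M)$ over $M$ are the sets of the introduction.

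The closed condition $I\subseteq\Ann(M)$ holds on all of $\Gamma$. So does the condition that $I$ contains $\det(x-X)$ and $\det(y-Y)$, and it follows that $\Gamma$ is projective over $\mathcal C$.

\begin{lemma}\label{L:relations}
Let $(M,I)\in\Gamma(\Lambda)$ and $f,g\in R_\Lambda$. The following relations hold in $P_I$.
\begin{enumerate}
\item[\textup{(R1)}] $\sum_if_i=\tr f(X,Y)$.
\item[\textup{(R2)}] For each $\Sigma\subseteq\{1,\ldots,n\}$, the polynomial $\prod_{i\in\Sigma}(t-f_i)$ divides all maximal minors of the $n\times2n$ matrix
\[\Big(\,t-f(X,Y)\ \Big|\ \prod_{i\in\Sigma}\big(g(X,Y)-g_i\big)\Big).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Treat the coefficients of $f$ and $g$ as indeterminates. The relations then assert the vanishing of sections of a vector bundle on a reduced scheme, so we may check them on a dense set. Since $\Hilb$ is irreducible, the pairs with $n$ distinct joint eigenvalues are dense. For such a pair, fix a point of $\operatorname{Spec}P_I$ and diagonalize $M$ in the corresponding order. Then (R1) is clear, and for $i\in\Sigma$ the $i$-th row of the matrix is divisible by $t-f_i$.
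\end{proof}

Let now $M$ be a commuting pair over an algebraically closed field $K$ in which $N_0$ is invertible. We define $C(M)$ as the quotient of $A_K$ by (R1) for all monomials $f$, by (R2) for $(f,g)=(x,y)$ and all $\Sigma$, and by
\begin{enumerate}
\item[(R3)] $\prod_\eta(y_i-\eta)=0$ for all $i$, where $\eta$ runs over the distinct eigenvalues of $Y$.
\end{enumerate}
The next proof uses the degeneration of orbits from \cite{GP92}, see also \cite{BG92} for the case of monomial ideals.

\begin{prop}\label{P:quotient}
Let $m_1,\ldots,m_r$ be the sizes of all Jordan blocks of $Y$. Then $C(M)$ has dimension $n!/\prod_bm_b!$, and it is a quotient of $P_I$ for some $I\in\Gamma(M)$.
\end{prop}
\begin{proof}
We first bound the dimension. Write $M=\bigoplus_zM_z$ according to the joint eigenvalues $z=(\alpha,\eta)$, and let $\mu(z)$ be the Jordan type of $Y-\eta$ on $M_z$. By (R1), every point of $\operatorname{Spec}C(M)$ is one of the $n!/\prod_z(\dim M_z)!$ orderings of the joint eigenvalues, counted with multiplicity. Consider the local ring at such a point. By (R3) the $y_i$ are scalars in it.

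Let $\Sigma$ be a set of $j$ indices at which $z=(\alpha,\eta)$ is placed. The minors in (R2) generate the Fitting ideal of the $K[t]$-module $M/(Y-\eta)^jM$, where $t$ acts as $X$. So $\prod_{i\in\Sigma}(t-x_i)$ divides the characteristic polynomial of $X$ on this module. The factors $t-\alpha'$ with $\alpha'\ne\alpha$ are invertible modulo $\prod_{i\in\Sigma}(t-x_i)$, and the remaining factor is $(t-\alpha)^{\mu(z)'_1+\ldots+\mu(z)'_j}$. Hence the local ring is a quotient of $\bigotimes_zC_{\mu(z)}$, and Theorem~\ref{T:tanisaki} gives $\dim C(M)\le n!/\prod_bm_b!$.

Next choose a decomposition of $K^n$ into Jordan blocks of $Y$, and let $X'$ act on them by distinct scalars. For generic $s$ the matrix $X+sX'$ has at least $r$ distinct eigenvalues. Its generalized eigenspaces are $Y$-stable and $Y$ has only $r$ blocks, so each of them is a single Jordan block of $Y$. In particular
\begin{equation}\label{E:deform}
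M_s=(X+sX',Y)
\end{equation}
is cyclic for generic $s$, and its joint eigenvalues have multiplicities $m_1,\ldots,m_r$.

Let $\Lambda$ be a discrete valuation ring, finite over $K[[s]]$, that contains these eigenvalues. By properness there is $\widetilde I$ with $(M_s,\widetilde I)\in\Gamma(\Lambda)$. Let $C$ be the image of $A_\Lambda$ in the algebra of functions on the orderings of the joint eigenvalues of $M_s$. It is free of rank $n!/\prod_bm_b!$. The generic fibre of $\operatorname{Spec}P_{\widetilde I}$ is non-empty and $S_n$-stable, so by (R1) its points are exactly these orderings. Hence $C$ is a quotient of $P_{\widetilde I}$. It satisfies (R1) and (R2) by Lemma~\ref{L:relations}, and (R3) by construction. Thus $C\otimes_\Lambda K$ is a quotient of $C(M)$, and the two are equal by the dimension bound. We take for $I$ the reduction of $\widetilde I$.
\end{proof}

\begin{lemma}\label{L:nilp}
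Let $M=(X,Y)$ be a nilpotent pair over $k$, and let $\mu$ be the Jordan type of $Y$. There is $I\in\Gamma_0(M)$ such that the map $A\to C_\mu$, $x_i\mapsto x_i$, $y_i\mapsto0$, factors through $P_I$. In particular $\Gamma_0(M)\neq\emptyset$.
\end{lemma}
\begin{proof}
If $M$ is cyclic, then $\Gamma(M)=\Gamma_0(M)=\{\Ann(M)\}$. The algebra $C(M)$ is a quotient of $C_\mu$ of the same dimension, so the claim follows from Proposition~\ref{P:quotient}.

In general we fix $Y$ and vary $X$, as in \cite{Bar01}. The nilpotent elements of the centralizer algebra of $Y$ form an irreducible variety, namely the preimage of a product of nilpotent cones under the quotient by the radical. It contains an $X$ for which $(X,Y)$ is cyclic, coming from the monomial quotient of $R$ with basis $x^{i-1}y^j$, $0\le j<\mu_i$. So such $X$ are dense. The set of $X$ for which the claim holds is closed, because $\Gamma_0$ is proper over $\mathcal C_k$.
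\end{proof}

\section{Representations and their lattices}\label{S:lattices}
We first attach spaces of harmonics to essentially AIG representations. The ring $A$ acts on $U$-invariants through the elements $x_i,y_i$ of Section~\ref{S:hecke}.

\begin{prop}\label{P:harmonics}
Let $V\subseteq\env(\St)$ be non-zero of finite length, and let $\sH(V)\subseteq A^*$ be the space of functionals vanishing on $\Ann_A(V^U)$.
\begin{enumerate}
\item We have $\sH(V)\subseteq\Har_n$, and there is an $A$-linear isomorphism $V^U\cong\sH(V)$ under which $\tau_i$ acts as $-s_i$.
\item We have $\sH(V+V')=\sH(V)+\sH(V')$, and $V\cong V'$ if and only if $\sH(V)=\sH(V')$.
\end{enumerate}
\end{prop}
\begin{proof}
The $\mathcal H$-module $V^U$ has the simple socle $\St^U$, which occurs in it only once. An endomorphism vanishing on the socle has an image without this constituent, so it is zero. Hence the centre of $\mathcal H$ acts by scalars. The $x_i$ and $y_i$ are nilpotent by Theorem~\ref{T:vigneras}, so the invariants without constant term act by zero.

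In particular $\prod_i(t-y_i)=t^n$, so that $y_i^n=0$ and $(y_i-y_{i+1})^{2n-1}=0$. Put $z=\theta(u_iu_{i+1}^{-1})$. Since $\ell$ divides $q-1$, the element $c_i$ is a multiple of $1+z+\ldots+z^{\ell-1}=(z-1)^{\ell-1}$. As $z-1$ is a multiple of $y_i-y_{i+1}$ and $\ell>2n$, it acts by zero. By \eqref{E:hecke}, letting $s_i$ act as $-\tau_i$ makes $V^U$ a module over $A\rtimes S_n$, and $S_n$ acts trivially on its socle.

Choose an $S_n$-invariant functional $\xi$ on $V^U$ that is non-zero on the socle. The map $v\mapsto(a\mapsto\xi(av))$ is a morphism $V^U\to A^*$ of $A\rtimes S_n$-modules. It is non-zero on the socle and hence injective. This means that $\xi$ generates $(V^U)^*$ over $A$. So $(V^U)^*\cong A/\Ann_A(V^U)$, and the image of our map is $\sH(V)$. This proves (1).

The first claim of (2) holds because the annihilator of a sum is the intersection of the annihilators. The second follows from (1) and the full faithfulness of $V\mapsto V^U$.
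\end{proof}

We set $\sH(\rb)=\sH(\pb(\rb))$. For a lift $\rho$ of $\rb$, let $Q_\rho$ be the image of $A_\OO$ in $\End_E(\pi(\rho)^U)$.

\begin{lemma}\label{L:lattice}
We have $L_\rho^U\cong\mathrm{Hom}_\OO(Q_\rho,\OO)$ as $A_\OO$-modules. Consequently
\[\sH(\rb)=\sum_\rho(Q_\rho\otimes_\OO k)^*\subseteq A^*,\]
where $\rho$ runs over the lifts of $\rb$.
\end{lemma}
\begin{proof}
The module $L_\rho^U$ is finite free over $\OO$ with reduction $\overline L_\rho^{\,U}$, whose dual is cyclic over $A$ by Proposition~\ref{P:harmonics}. By Nakayama's lemma the $\OO$-dual of $L_\rho^U$ is cyclic over $A_\OO$. It is a faithful $Q_\rho$-module, so it is isomorphic to $Q_\rho$. Hence $\sH(\overline L_\rho)=(Q_\rho\otimes k)^*$, and we conclude with Theorem~\ref{T:EH}.
\end{proof}

The matrices $X,Y$ of a lift need not commute. The relations of Section~\ref{S:hilb} still make sense, and enough of them remain true.

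\begin{lemma}\label{L:liftrel}
The algebra $Q_\rho$ satisfies \textup{(R3)}, the relations $\sum_ix_i^ay_i^{a'}=\tr(X^aY^{a'})$, and \textup{(R2)} for $(f,g)=(x,y)$ and the sets $\Sigma=\{j,j+1,\ldots,n\}$.
\end{lemma}
\begin{proof}
We check the relations on $\pi(\rho)^U=r_B(\pi(\rho))$. By the Geometric Lemma, \cite{BZ77}, this module has a filtration whose quotients are the shuffles of the $r$ sequences \eqref{E:segment}. Each $1+y_i$ has finite order and its eigenvalues are among the $\chi_b(u)$. This gives (R3).

For (R2), we restrict to a joint eigenspace $y_i=\eta_i$ and put $j_\eta=\#\{i\in\Sigma:\eta_i=\eta\}$. On the generalized $\eta$-eigenspace of $Y$, the operator $\prod_{i\in\Sigma}(Y-\eta_i)$ has the same image as $N^{j_\eta}$. Its image is therefore $X$-stable. Using a basis adapted to this image, we see that all minors in (R2) are multiples of the characteristic polynomial of $X$ on the cokernel. This polynomial is
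\[h(t)=\prod_{b=1}^r\ \prod_{0\le j<\min(m_b,\,j_{\chi_b(u)-1})}\big(t+1-\chi_b\nu^j(\varpi)\big).\]
So we have to prove that $\prod_{i\in\Sigma}(t-x_i)$ divides $h(t)$ on our eigenspace. Since $\rho$ can be triangularized, the trace relations read
\[\sum_ix_i^ay_i^{a'}=\sum_{b=1}^r\sum_{0\le j<m_b}(\chi_b\nu^j(\varpi)-1)^a(\chi_b(u)-1)^{a'}.\]

Both statements hold for each shuffle occurring in the eigenspace. Indeed, the positions in $\Sigma$ receive from the $b$-th sequence a final piece of length at most $\min(m_b,j_{\chi_b(u)-1})$.

To pass from the shuffles to the module itself, twist $\chi_b$ by the unramified character sending $\varpi$ to an indeterminate $z_b$, both in the induced representation and in the two statements. The Jacquet module becomes a free module over $E[z_1^{\pm1},\ldots,z_r^{\pm1}]$, and the shuffles become pairwise distinct. Over the fraction field it is thus the direct sum of the shuffles, and both statements hold. They then hold on the free module, and we specialize to $z_b=1$.
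\end{proof}

Next we estimate the failure of commutativity. Let $\epsilon=\zeta_\ell-1$, where $\zeta_\ell$ is a primitive $\ell$-th root of unity. Then $\ell$ is a unit multiple of $\epsilon^{\ell-1}$, and the difference of two distinct roots of unity of $\ell$-power order divides $\epsilon$.

\begin{lemma}\label{L:small}
For every lift $\rho$, the matrix $\epsilon^{n^2}(XY-YX)$ and the endomorphisms $\epsilon^{n^2}c_i$ of $L_\rho^U$ are divisible by $\ell$.
\end{lemma}
\begin{proof}
Let $e_\zeta$ be the projector onto the generalized $\zeta$-eigenspace of $\rho(\sigma)$. The resultant of the $\zeta$-part of the characteristic polynomial and its complementary factor divides $\epsilon^{n^2}$. Hence $\epsilon^{n^2}e_\zeta$ is integral. As $\zeta^{q-1}=1$, we have
\[(\rho(\sigma)^{q-1}-1)e_\zeta=\sum_{j=1}^{n-1}\binom{q-1}{j}(\zeta^{-1}\rho(\sigma)-1)^je_\zeta,\]
and these binomial coefficients are divisible by $\ell$. The first claim now follows from $\phi^{-1}\sigma\phi=\sigma^q$.

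The operator $z=\theta(u_iu_{i+1}^{-1})$ satisfies $z^{q-1}=1$ and has at most $n^2$ eigenvalues $\zeta$, all of $\ell$-power order. So $c_i$ acts as $(q-1)\prod_{\zeta\ne1}(z-\zeta)/(1-\zeta)$, which gives the second claim.
\end{proof}

\section{The correspondence for unipotent representations}
\subsection{Abelian lifts}
The next proposition and Lemma~\ref{L:lattice} give the first inclusion of Theorem~\ref{T:main}.

\begin{prop}\label{P:lower}
For every $I\in\Gamma_0(\rb)$ there is a lift $\rho$ of $\rb$ with $Q_\rho\otimes k=P_I$.
\end{prop}
\begin{proof}
Fix distinct $\ell$-th roots of unity $\omega_1,\ldots,\omega_n$. In the generic fibre of $\Gamma$ over $\ZZ_\ell[\zeta_\ell]$, consider the closed subscheme where $1+Y$ has characteristic polynomial $\prod_i(t-\omega_i)$, and let $\mathcal Z$ be its schematic closure. It is flat and of finite type, so each of its $k$-points lifts to a point with values in some $\OO$.

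We claim that $\Gamma_0\subseteq\mathcal Z_k$. Consider first a pair of the form $\bigoplus_bk[y]/(y^{m_b})$, with $X$ acting on the $b$-th summand as a polynomial $f_b(y)$ and with the $f_b(0)$ distinct. Partition $\{1,\ldots,n\}$ into sets $\Sigma_b$ of size $m_b$. The pair lifts to
\[\bigoplus_b\OO[y]\Big/\prod_{i\in\Sigma_b}(1+y-\omega_i),\]
with $X$ acting by lifts of the $f_b$. This lift is cyclic by Nakayama's lemma, so together with its annihilator it defines a point of $\mathcal Z(\OO)$. By \eqref{E:deform}, pairs of this form are dense among the cyclic pairs with $Y$ nilpotent. Since $\mathcal Z_k$ is closed, the claim follows.

So $(\rb,I)$ lifts to a point $((X,Y),\widetilde I)\in\mathcal Z(\OO)$. Here $(1+Y)^\ell=1$, and $1+X$ has unipotent reduction. Thus $\varpi\mapsto1+X$, $u\mapsto1+Y$ defines a tame abelian lift $\rho$ of $\rb$. Over $E$ it is a sum of $n$ distinct characters, so $\pi(\rho)^U$ is a sum of $n!$ distinct characters of $T$. Therefore $Q_\rho$ and $P_{\widetilde I}$ are both equal to the image of $A_\OO$ in the algebra of functions on the orderings of the joint eigenvalues of $(X,Y)$.
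\end{proof}

\subsection{Arbitrary lifts}
Again by Lemma~\ref{L:lattice}, the following proposition gives the second inclusion and completes the proof of Theorem~\ref{T:main}.

\begin{prop}\label{P:upper}
There is $\ell_0(n)\ge N_0$ with the following property. For all $\ell>\ell_0(n)$, all $F$ with $q\equiv1\bmod\ell$ and all lifts $\rho$ of a unipotent $\rb$, the algebra $Q_\rho\otimes k$ is a quotient of $P_I$ for some $I\in\Gamma(\rb)$.
\end{prop}
\begin{proof}
Let $\Hilb^d(\mathbb A^{2n})$ be the scheme of quotient algebras $Q$ of $A$ of rank $d$. The condition that $Q$ is a quotient of $P_I$ is closed in $\Gamma\times\Hilb^d(\mathbb A^{2n})$. Let
\[\Omega_d\subseteq\mathcal C\times\Hilb^d(\mathbb A^{2n})\]
be the image of this locus. By properness it is a closed subset of a scheme of finite type over $\ZZ[1/N_0]$. We have to show that $(\rb,Q_\rho\otimes k)\in\Omega_d$, where $d\le n!$ is the rank of $Q_\rho$.

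Suppose that this fails for a sequence $(\ell_m,F_m,\rho_m)$ with $\ell_m\to\infty$. We may assume that $d$ and the multiplicities of the eigenvalues of $Y$ do not depend on $m$. Extend scalars to $\overline\ZZ_{\ell_m}$, and let $\OO^*$ be the ultraproduct of these rings along a non-principal ultrafilter. It is a valuation ring containing $\QQ$, and its residue field is the ultraproduct of the fields $\overline{\mathbb F}_{\ell_m}$. The element $\epsilon=(\epsilon_m)_m$ is neither zero nor a unit, so
\[W=\OO^*\Big/\bigcap_{j\ge1}\epsilon^j\OO^*\]
is a valuation ring with the same residue field. In $W$ we have $\epsilon\neq0$ and $(\ell_m)_m=0$.

The ultraproducts of our data give matrices $X,Y$ over $W$, a free $W$-module $L$ of rank $d$ with operators $x_i,y_i,\tau_i$, and a $W$-algebra $Q$ that is free of rank $d$. Each $Q_{\rho_m}$ is spanned by the monomials of degree less than $d$, so $Q$ is a quotient of $A_W$. By Lemma~\ref{L:lattice}, $L$ is dual to $Q$. Hence the kernel of $A_W\to Q$ is the annihilator of $L$.

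Since $W$ is a domain, Lemma~\ref{L:small} shows that $M=(X,Y)$ is a commuting pair. It also shows that the congruences \eqref{E:hecke} become equalities on $L$, with $q=1$. The annihilator of $L$ is therefore $S_n$-stable.

Let $K$ be an algebraic closure of the fraction field of $W$. By Lemma~\ref{L:liftrel}, $Q\otimes K$ satisfies (R1), and it satisfies (R2) for one subset $\Sigma$ of each size. By $S_n$-stability it satisfies (R2) for all $\Sigma$. Distinct eigenvalues of $Y$ stay distinct in $W$, because their differences divide $\epsilon$. So (R3) holds as well. Thus $Q\otimes K$ is a quotient of $C(M)$, and Proposition~\ref{P:quotient} gives $(M,Q\otimes K)\in\Omega_d$.

The pair $(M,Q)$ is thus a $W$-valued point whose generic point lies in the closed set $\Omega_d$. Its special point then lies in $\Omega_d$ too. But this special point is the ultraproduct of the points $(\rb_m,Q_{\rho_m}\otimes\overline{\mathbb F}_{\ell_m})$, and $\Omega_d$ is given by finitely many equations on finitely many affine charts. So infinitely many of these points lie in $\Omega_d$, a contradiction.
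\end{proof}

\subsection{Comparing the two bounds}
From now on $\ell>\ell_0(n)$. For an $R$-module $M$ we write $M^t$ for its linear dual, which is given by the transposed matrices. It has the same annihilator as $M$. The unipotent representations with irreducible cosocle are the modules $R/J$, and those with irreducible socle are the modules $(R/J)^t$.

\begin{proof}[Proof of Theorem~\ref{T:explicit}]
Put $J=\Ann(\rb)=\Ann(\rb_0)$. Every $I\in\Gamma(\rb)$ lies in $Z_n$ and is contained in $J$. By Theorem~\ref{T:main} it suffices to show that conversely every such $I$ lies in $\Gamma_0(\rb)$.

We have $(R/I,I)\in\Gamma_0$ by definition. We also have $((R/I)^t,I)\in\Gamma_0$, since $\Gamma_0((R/I)^t)$ is non-empty by Lemma~\ref{L:nilp} and its elements are contained in $I$. The set $\Gamma_0$ is closed and stable under conjugation of the pair, and the closure of the conjugacy class of a module contains the associated graded module of any filtration by submodules. A composition series of $J/I$ thus degenerates $R/I$ to $R/J\oplus\one^m$. Dually, $(R/I)^t$ degenerates to $(R/J)^t\oplus\one^m$. One of these two modules is $\rb$, and the formula follows.

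If $m=0$, the only ideal is $I=J$, and $D_J$ is the regular representation. By Theorem~\ref{T:vigneras}, the multiplicities of the $\pi_\lambda$ in $\pb(\rb)$ are those of the irreducible $S_n$-modules in $\sH(\rb)\otimes\sgn$. This gives (1).

If $\rb$ is trivial, all $I\in Z_n$ occur, and Lemma~\ref{L:span} gives $\sH(\rb)=\Har_n$ together with the dimension and the multiplicities. By Proposition~\ref{P:harmonics}, no finite length subrepresentation of $\env(\St)$ strictly contains $\pb(\rb)$. Hence $\pb(\rb)=\env(\St)$. Finally, a subquotient of $\Har_n$ is semisimple over $A\rtimes S_n$ exactly when it is killed by all $x_i,y_i$. So the socle filtration is the filtration by degree.
\end{proof}

\begin{rem}
Let $n=3$. An indecomposable $\rb$ has irreducible socle or cosocle. If $\rb=\rb_0\oplus\one$ with $\rb_0$ non-split, we can choose coordinates in which $\Ann(\rb)=(x^2,y)$. Then $\sH(\rb)$ is generated by $\Delta(x)$ and $E_2\Delta(x)$. We obtain the following multiplicities in $\pb(\rb)$.
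\[\begin{array}{l|ccc|c}
\rb&\St&\pi_{(2,1)}&\one&\dim\pb(\rb)^U\\\hline
\text{indecomposable}&1&2&1&6\\
\rb_0\oplus\one,\ \rb_0\text{ non-split}&1&3&2&9\\
\text{trivial}&1&5&5&16
\end{array}\]
\end{rem}

For an arbitrary unipotent $\rb$, the two bounds have the same fixed vectors in the following sense.

\begin{prop}\label{P:springer}
Let $\rb$ be unipotent, let $\gamma\in F^\times$ not be an $\ell$-th power, and let $\mu$ be the Jordan type of $\rb(\gamma)$. The subspace of $\sH(\rb)$ fixed by $\theta(\gamma_1),\ldots,\theta(\gamma_n)$ is $S_n$-equivariantly dual to $C_\mu$.
\end{prop}
\begin{proof}
Write $\gamma=\varpi^au^b$ modulo $\ell$-th powers, with $0\le a,b<\ell$, and put $g=(1+x)^a(1+y)^b-1$. Then $\rb(\gamma)=1+g(X,Y)$, and $\theta(\gamma_i)$ acts on $\sH(\rb)$ as $1+g_i$. The linear part of $g$ is non-zero, so we can choose $f\in\{x,y\}$ such that $f,g$ are local coordinates at the origin. Write $\sH(\rb)=(A/\mathfrak a)^*$. The fixed space is dual to $C=A/(\mathfrak a,g_1,\ldots,g_n)$, and this local algebra is generated by the $f_i$.

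By the upper bound of Theorem~\ref{T:main}, $\mathfrak a$ contains every element that vanishes in $P_I$ for all $I\in\Gamma(\rb)$. So (R2) holds in $C$ for $(f,g)$. Since the $g_i$ vanish in $C$, it says that $\prod_{i\in\Sigma}(t-f_i)$ divides the characteristic polynomial of $f(X,Y)$ on the cokernel of $g(X,Y)^{|\Sigma|}$. These are the relations \eqref{E:tanisaki}, so $C$ is a quotient of $C_\mu$.

The substitution $(x,y)\mapsto(f,g)$ is an automorphism of $R/(x,y)^n$. Nilpotent pairs, ideals in $Z_n$, the set $\Gamma_0$ and the algebras $P_I$ depend only on this ring. Lemma~\ref{L:nilp} therefore gives $I\in\Gamma_0(\rb)$ and a surjection $P_I\to C_\mu$ with $f_i\mapsto x_i$ and $g_i\mapsto0$. By the lower bound of Theorem~\ref{T:main}, $P_I$ is a quotient of $A/\mathfrak a$. So $C_\mu$ is a quotient of $C$, and $C\cong C_\mu$.
\end{proof}

For $\gamma=u$ this identifies the Iwahori-fixed vectors of $\pb(\rb)$, up to the sign character, with the homology of the Springer fibre of $\rb(\sigma)$. For $\gamma=\varpi$ it recovers the Jordan type of Frobenius, which the correspondence in characteristic $0$ forgets.

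\begin{proof}[Proof of Theorem~\ref{T:sensitive}]
Every $\rb(w)$ equals $\rb(\gamma)$, where $\gamma$ is the image of $w$ in $F^\times/F^{\times\ell}$. If $\gamma$ is trivial there is nothing to prove. Otherwise $\pb(\rb)$ determines the $S_n$-module $C_\mu$ by Proposition~\ref{P:springer}. Since $\ell>n$, the permutation modules attached to distinct partitions are not isomorphic, so it determines $\mu$. This proves (1).

Let $I\in Z_n$. By Theorem~\ref{T:explicit}(1),
\[\sH(R/I)=D_I=\sH((R/I)^t).\]
For $f\in R$, the element $f_1\in A$ kills $\Delta_I$ if and only if $fv_1\wedge v_2\wedge\ldots\wedge v_n=0$ for all $v_i\in R/I$, that is, if and only if $f\in I$. So $D_I$ determines $I$, which proves (2).

Finally, let $n\ge3$ and $I=(x^{n-1},xy,y^2)$. The socle of $R/I$ has the basis $x^{n-2},y$, whereas $(R/I)^t$ has irreducible socle. These two Galois representations are therefore not isomorphic. They have the same space of harmonics, and so by Proposition~\ref{P:harmonics} the same image under the correspondence. This proves (3).
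\end{proof}

\begin{thebibliography}{99}
\bibitem{Bar01} V. Baranovsky. The variety of pairs of commuting nilpotent matrices is irreducible. \emph{Transform. Groups} 6, 2001.
\bibitem{BG92} N. Bergeron and A. M. Garsia. On certain spaces of harmonic polynomials. \emph{Contemp. Math.} 138, 1992.
\bibitem{BZ77} I. N. Bernstein and A. V. Zelevinsky. Induced representations of reductive $p$-adic groups I. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 10, 1977.
\bibitem{CHT08} L. Clozel, M. Harris, and R. Taylor. Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations. With Appendix B by M.-F. Vign\'eras. \emph{Publ. Math. IH\'ES} 108, 2008.
\bibitem{Dat14} J.-F. Dat. Lefschetz operator and local Langlands modulo $\ell$: the limit case. \emph{Algebra Number Theory} 8, 2014.
\bibitem{DP81} C. De Concini and C. Procesi. Symmetric functions, conjugacy classes and the flag variety. \emph{Invent. Math.} 64, 1981.
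\bibitem{Eme11} M. Emerton. Local-global compatibility in the $p$-adic Langlands programme for $\GL_{2/\QQ}$. Preprint, 2011.
\bibitem{EH14} M. Emerton and D. Helm. The local Langlands correspondence for $\GL_n$ in families. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47, 2014. arXiv:1104.0321.
\bibitem{Fog68} J. Fogarty. Algebraic families on an algebraic surface. \emph{Amer. J. Math.} 90, 1968.
\bibitem{GH93} A. M. Garsia and M. Haiman. A graded representation model for Macdonald's polynomials. \emph{Proc. Nat. Acad. Sci. U.S.A.} 90, 1993.
\bibitem{GP92} A. M. Garsia and C. Procesi. On certain graded $S_n$-modules and the $q$-Kostka polynomials. \emph{Adv. Math.} 94, 1992.
\bibitem{Gin12} V. Ginzburg. Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs. \emph{Duke Math. J.} 161, 2012.
\bibitem{Hai01} M. Haiman. Hilbert schemes, polygraphs and the Macdonald positivity conjecture. \emph{J. Amer. Math. Soc.} 14, 2001.
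\bibitem{Hai02} M. Haiman. Vanishing theorems and character formulas for the Hilbert scheme of points in the plane. \emph{Invent. Math.} 149, 2002.
\bibitem{Hel13} D. Helm. On the modified mod $p$ local Langlands correspondence for $\GL_2(\QQ_\ell)$. \emph{Math. Res. Lett.} 20, 2013. arXiv:1210.1793.
\bibitem{HM18} D. Helm and G. Moss. Converse theorems and the local Langlands correspondence in families. \emph{Invent. Math.} 214, 2018.
\bibitem{Sor16} C. Sorensen. The local Langlands correspondence in families and Ihara's lemma for $\mathrm U(n)$. arXiv:1406.1830.
\bibitem{Tan82} T. Tanisaki. Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups. \emph{T\^ohoku Math. J.} 34, 1982.
\bibitem{Tay08} R. Taylor. Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations II. \emph{Publ. Math. IH\'ES} 108, 2008.
\bibitem{Vig01} M.-F. Vign\'eras. Correspondance de Langlands semi-simple pour $\GL(n,F)$ modulo $\ell\ne p$. \emph{Invent. Math.} 144, 2001.
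\bibitem{Vig05} M.-F. Vign\'eras. Pro-$p$-Iwahori Hecke ring and supersingular $\overline{\mathbb F}_p$-representations. \emph{Math. Ann.} 331, 2005.
\bibitem{Vig22} M.-F. Vign\'eras. Representations of $p$-adic groups over coefficient rings. arXiv:2205.02019.
\end{thebibliography}
\end{document}
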